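\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Uniform convergence of solutions of semilinear elliptic equations in quarter- and half-spaces: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\Delta u+f(u)=0$ in a quarter-space, with zero data on $\{x_N=0\}$ and arbitrary data on $\{x_1=0\}$. Among all Lipschitz functions $f$ with $f(0)\ge0\ge f(M)$, and in every dimension, we determine those for which every solution $0\le u\le M$ converges uniformly to a one-dimensional profile as $x_1\to+\infty$. The criterion involves only the shape of the primitive of $f$ and the radial ordinary differential equation. It gives the optimal form of the convergence theorems of Efendiev and Hamel in this class, and it answers a question which they left open. The half-space problem is treated as well. Necessity rests on the construction of solutions with infinitely many bumps, without any nondegeneracy assumption.
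\end{abstract}

\section{Introduction}

Let $N\ge2$, write $x=(x_1,x',x_N)$, and let $\Omega=(0,+\infty)\times\R^{N-2}\times(0,+\infty)$. We study the behavior for large $x_1$ of the bounded nonnegative solutions of
\begin{equation}\label{Q}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\{x_N=0\},\qquad u=u_0\ \text{ on }\{x_1=0\}.
\end{equation}
Throughout, $f$ is locally Lipschitz on $[0,+\infty)$ and $f(0)\ge0$. Solutions belong to $C^2(\Omega)$ and are continuous up to the boundary, except possibly on the edge. The datum $u_0$ is any bounded continuous nonnegative function, and the words ``every solution'' refer to all such data.

Set
$$F(s)=\int_0^sf,\qquad Z=\big\{z\ge0:\ f(z)=0,\ F<F(z)\text{ on }[0,z)\big\}.$$
The bounded nonnegative solutions of $V''+f(V)=0$ on $[0,+\infty)$ with $V(0)=0$ form a family $(V_z)_{z\in Z}$. Each $V_z$ is nondecreasing, with $V_z'(0)=\sqrt{2F(z)}$ and $V_z(+\infty)=z$, see \cite[Lemma 4.1]{EH}. We say that a solution $u$ of \eqref{Q} \emph{stabilizes} if, for some $z\in Z$,
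\begin{equation}\label{stab}
\sup_{x'\in\R^{N-2},\ x_N\ge0}|u(x_1,x',x_N)-V_z(x_N)|\to0\quad\text{as }x_1\to+\infty .
\end{equation}
By elliptic estimates, the convergence then holds in the uniform $C^{2,\alpha}$ norms for all $\alpha<1$.

Efendiev and Hamel \cite[Theorem 1.2]{EH} proved that every bounded nonnegative solution stabilizes if
\begin{equation}\label{H2}
f\ge0\quad\text{and}\quad\liminf_{s\to z^+}\frac{f(s)}{s-z}>0\ \text{ at each zero $z$ of $f$}.
\end{equation}
They also considered functions which are nonincreasing in a left neighborhood of some $\mu>0$ and satisfy
\begin{equation}\label{H1}
f>0\text{ on }(0,\mu),\qquad f\le0\text{ on }[\mu,+\infty),\qquad\liminf_{s\to0^+}\frac{f(s)}s>0 .
\end{equation}
For these they obtained convergence to $V_\mu$ for bounded $x_N$ when $u_0\not\equiv0$ \cite[Theorem 1.1]{EH}. They deduced \eqref{stab} when $u_0\le\mu$ and left the case of general data open. Dancer, Du and Efendiev \cite{DDE} extended most of these results to the $p$-Laplacian and improved some of them through a sharper Liouville theorem.

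Very recently, Qian, Wang and Wei \cite{QWW} and Huang, Zhou and Zou \cite{HZZ} proved the conjecture of Berestycki, Caffarelli and Nirenberg: bounded nonnegative solutions in a half-space with zero boundary values are one-dimensional. This settles convergence for \emph{bounded} $x_N$, for every $f$. Indeed, the limit values of $\frac12|\nabla u(x_1,x',0)|^2$ as $x_1\to+\infty$ then form an interval of critical values of $F$, which is a point by Sard's theorem. The uniform statement \eqref{stab} does not follow, and it turns out to be false for many $f$. Our main result, whose proof does not use \cite{HZZ,QWW}, says exactly when it is true.

An \emph{entire solution} is a solution of $\Delta U+f(U)=0$ in $\R^N$. A \emph{ground state} is a bounded entire solution $w=w(|x|)$ with $w'<0$ on $(0,+\infty)$. Its limit $w(+\infty)$ may be any zero of $f$.

\begin{theo}\label{th1}
Let $N\ge2$, $M>0$ and $f(0)\ge0\ge f(M)$. Let $\mu$ be the smallest maximum point of $F$ in $[0,M]$, and consider the condition
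\begin{equation}\label{S}
F\text{ is strictly increasing on }[0,\mu],\qquad F<F(\mu)\text{ on }(\mu,M].
\end{equation}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every solution of \eqref{Q} with $0\le u\le M$ stabilizes.
\item[\rm(ii)] Condition \eqref{S} holds, and all entire solutions with values in $[0,\mu]$ are constant.
\item[\rm(iii)] Condition \eqref{S} holds, and there is no ground state with values in $[0,\mu]$.
\end{itemize}
When they hold, the convergence \eqref{stab} is also uniform with respect to $u$. The implication {\rm(ii)}$\Rightarrow${\rm(i)} does not require $f(M)\le0$.
\end{theo}

No sign condition and no Liouville property is needed between $\mu$ and $M$. Below $\mu$, on the contrary, one negative value of $f$ destroys (i). For instance, if $f(s)=s(s-\theta)(1-s)$ with $0<\theta<1$ and $M=1$, then (i) holds if and only if $\theta>1/2$. Here are some other explicit consequences.

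\begin{cor}\label{cor}
{\rm(a)} Under the assumptions of Theorem~\ref{th1}, {\rm(i)} is equivalent to \eqref{S} alone if $N=2$. The same is true for $N\ge3$ if each zero $z\in[0,\mu)$ of $f$ satisfies
\begin{equation}\label{int}
\int_0^1|f(z+s)|\,s^{-\frac{2N-2}{N-2}}\,ds=+\infty .
\end{equation}

{\rm(b)} Suppose that $f\ge0$, that $f$ vanishes on no interval and, if $N\ge3$, that \eqref{int} holds at each zero. Then every bounded nonnegative solution of \eqref{Q} stabilizes.

{\rm(c)} Under \eqref{H1}, every bounded nonnegative solution of \eqref{Q} stabilizes if and only if $f$ does not vanish identically on any interval $[\mu,\mu+\delta]$, $\delta>0$.

{\rm(d)} If $f(s)=s^p(1-s)$ with $p\ge1$, every bounded nonnegative solution of \eqref{Q} stabilizes if and only if $(N-2)p\le N+2$.
\end{cor}

Part (b) includes the class \eqref{H2}, and part (c) answers the question of \cite{EH}.

The same method applies to the problem
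\begin{equation}\label{Hs}
\Delta u+f(u)=0\ \text{ in }\Omega'=(0,+\infty)\times\R^{N-1},\qquad u=u_0\ \text{ on }\{x_1=0\},
\end{equation}
for which \cite[Theorems 1.3 and 1.4]{EH} give sufficient conditions for convergence.

\begin{theo}\label{th2}
Let $N$, $M$, $f$ and $\mu$ be as in Theorem~\ref{th1}. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every solution of \eqref{Hs} with $0\le u\le M$ converges to a constant as $x_1\to+\infty$, uniformly in the other variables.
\item[\rm(ii)] $F$ is strictly increasing on $[0,\mu]$ and strictly decreasing on $[\mu,M]$, and all radial entire solutions with values in $[0,M]$ are constant.
\end{itemize}
\end{theo}

The main difficulty is necessity. From an arbitrary nonconstant entire solution, one has to produce a solution of \eqref{Q} which does not stabilize. We first select a ground state with a stable tail. We then glue infinitely many copies of it, farther and farther from both faces of $\Omega$. Solutions with infinitely many bumps are known for $f(s)=s^p-s$ \cite{Ma}, where the ground state is nondegenerate and decays exponentially; see also \cite{FW} for that equation in a half-space. Here the ground state may be degenerate, it has no prescribed decay, and $f$ is only Lipschitz. We compensate for this by using the free datum $u_0$ as a control.

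\begin{rem}
If $f(M)\le0$ for arbitrarily large $M$, Theorem~\ref{th1} characterizes the stabilization of all bounded nonnegative solutions. Remark~\ref{rem} does the same for $f$ of subcritical power growth. For other functions which are positive near $+\infty$, we have the sufficient condition (ii), but we do not prove that it is necessary.
\end{rem}

\section{Proofs of the convergence criteria}

We extend $f$ from $[0,M]$ to a Lipschitz function on $\R$, with Lipschitz constant $\Lambda>0$. The open ball of center $x$ and radius $R$ is denoted by $B(x,R)$. Note that $f(\mu)=0$ if $\mu<M$ or if $f(M)\le0$.

\subsection{Problem \eqref{Q} in the quarter-space}

The first two lemmas are classical, see \cite{CS} and \cite[Lemma 2.3]{EH}.

\begin{lem}\label{ball}
Let $I$ be a compact interval with endpoints $\xi\ne\zeta$. Assume that $f(\zeta)=0$, $(\zeta-\xi)f(\xi)\ge0$ and $F<F(\zeta)$ on $I\setminus\{\zeta\}$. For each $\eps>0$ there are $R>0$ and a solution $v:\overline{B(0,R)}\to I\setminus\{\zeta\}$ of $\Delta v+f(v)=0$ such that $v=\xi$ on $\partial B(0,R)$ and $\min|v-\zeta|<\eps$.
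\end{lem}

\begin{proof}
Minimize $\int_{B(0,R)}\big(\frac12|\nabla v|^2+F(\zeta)-F(v)\big)$ among the functions with values in $I$ and boundary value $\xi$. The endpoints of $I$ are an ordered pair of sub- and supersolutions, so a minimizer solves the equation. It omits $\zeta$ by the strong maximum principle. A competitor equal to $\zeta$ in $B(0,R-1)$ shows that the minimum is $O(R^{N-1})$. For large $R$, this prevents $|v-\zeta|\ge\eps$ from holding everywhere.
\end{proof}

\begin{lem}\label{slide}
Let $\zeta\in Z$ and let $U\ge0$ be an entire solution. If a sequence of translates of $U$ converges locally uniformly to a constant not smaller than $\zeta$, then $U\ge\zeta$.
\end{lem}

\begin{proof}
We may assume $\zeta>0$. Then $U>0$ by the strong maximum principle. Take $v$ from Lemma~\ref{ball} with $\xi=0$. Some translate of $v$ lies strictly below $U$. As we move it continuously, a first contact can occur neither on the boundary of the ball nor inside it. Hence $U\ge\max v>\zeta-\eps$.
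\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}, {\rm(ii)}$\Rightarrow${\rm(i)}]
We do not use $f(M)\le0$, and all estimates are uniform over the solutions with $0\le u\le M$.

\emph{Step 1: for each $\eps>0$, we have $u\le\mu+\eps$ for large $x_1$.} We may assume $\mu<M$. Since $F(M)<F(\mu)$, the extension of $f$ can be chosen so that $F<F(\mu)$ on $(\mu,M+1]$ and $f(M+1)\le0$. Take $v$ and $R$ from Lemma~\ref{ball} with $\zeta=\mu$ and $\xi=M+1$. For $y_1>R$, compare $u$ with $v(\cdot-y)$ while $y_N$ increases from $-R$. We have $u<v(\cdot-y)$ on $\{x_N=0\}$ and on $\partial B(y,R)$, so the strong maximum principle excludes a first contact. Thus $u\le\mu+\eps$ for $x_1>2R$.

\emph{Step 2: convergence away from both faces.} Let $E$ be the set of zeros of $f$ in $[0,\mu]$. By \eqref{S}, $E\subset Z$ and $E$ has empty interior. For $s\in[0,M]\setminus E$, there is $R$ such that no solution takes the value $s$ in $\Omega_R=\{x_1>R,\ x_N>R\}$. Otherwise, by Step 1 and elliptic estimates, a limit of translates would be an entire solution with values in $[0,\mu]$ taking the value $s$, contrary to (ii).

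Apply this to a finite $\eps$-dense set of values $s$. Since $\Omega_R$ is connected, the oscillation of $u$ in $\Omega_R$ tends to $0$ as $R\to+\infty$. Hence there is $z(u)\in E$ with $\sup_{\Omega_R}|u-z(u)|\to0$, uniformly in $u$.

\emph{Step 3: conclusion.} Suppose that $|u_n(x^n)-V_{z(u_n)}(x^n_N)|\ge\eps$ for some solutions $u_n$ and some points with $x^n_1\to+\infty$. We may assume $z(u_n)\to z\in E$. Then $V_{z(u_n)}\to V_z$ locally uniformly, hence uniformly by monotonicity. By Step 2, $(x^n_N)$ is bounded. After translations parallel to $\{x_N=0\}$, a subsequence of $(u_n)$ converges to a bounded solution $u_\infty\ge0$ in $\{x_N>0\}$. This limit vanishes on the boundary, tends to $z$ as $x_N\to+\infty$, and differs from $V_z$.

If $u_\infty\equiv0$, then $z=0$ and $u_\infty=V_z$. Otherwise $u_\infty>0$. Since $f(0)\ge0$, it is increasing in $x_N$ \cite[Corollary 1.3]{BCN}. Thus $f(\sup u_\infty)=f(z)=0$, which implies that $u_\infty$ is one-dimensional \cite[Theorem 1.4]{BCN}. Again $u_\infty=V_z$, a contradiction.
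\end{proof}

The other implications rest on two results which are proved in Sections~\ref{sec3} and~\ref{sec4}. Call a ground state $w$ \emph{tight} if there are $r_0>0$, $\ell_n\to+\infty$ and radial solutions $w_n$ in $\overline{B(0,\ell_n)}$ such that
\begin{equation}\label{tight}
w_n\to w\text{ locally uniformly},\qquad w_n<w\text{ on }[r_0,\ell_n],\qquad w_n(\ell_n)<w(+\infty).
\end{equation}

\begin{theo}\label{thrad}
Let $U$ be a nonconstant bounded entire solution, $z_0=\inf U$ and $A=\sup U$. Assume that $f(z_0)=0$, that $F\le F(A)$ on $[z_0,A]$, and that $f>0$ on $[A,\gamma)$ and $f(\gamma)=0$ for some $\gamma>A$. Then there is a tight ground state $w$ with
$$z_0\le w(+\infty)<A\le w(0)<\gamma,\qquad F(w(+\infty))\ge F(z_0).$$
\end{theo}

\begin{theo}\label{thglue}
Let $w$ be a tight ground state with $w(0)<M$ and $z=w(+\infty)\in Z$. Assume that either
\begin{itemize}
\item[\rm(a)] $N=2$ and $F<F(z)$ on $(z,\beta)$ for some $\beta>z$, or
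\item[\rm(b)] $N\ge3$ and $f\ge0$ on $[z,w(0)]$.
\end{itemize}
Then each of the problems \eqref{Q} and \eqref{Hs} has, for a suitable $u_0$, a solution $0\le u\le M$ such that $u(P_j+\cdot)\to w$ locally uniformly, where $P_j=je_1+T_je_N$ and $T_j\to+\infty$.
\end{theo}

Since $w$ is not constant, such a solution of \eqref{Q} does not stabilize.

\begin{proof}[End of the proof of Theorem~\ref{th1}]
Clearly (ii) implies (iii). Assume that (ii) fails. We show that (i) and (iii) fail. There are three cases. In the first two, \eqref{S} is violated, so only (i) has to be considered.

\emph{Case 1: some zero $\beta\in(0,M]\setminus Z$ of $f$ satisfies $F\le F(\beta)$ on $[0,\beta]$.} We work in the variables $(x_1,x_N)$ with the datum $u_0\equiv\beta$. Put $u^{(0)}\equiv\beta$, and let $u^{(k+1)}$ be the bounded solution of
$$(-\Delta+\Lambda)u^{(k+1)}=f(u^{(k)})+\Lambda u^{(k)}$$
with the boundary values in \eqref{Q}. By the maximum principle, these functions are nonnegative, nonincreasing in $k$ and nondecreasing in $x_N$. Their limit $u$ solves \eqref{Q}.

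The function $g(x_1)=u(x_1,+\infty)$ satisfies $g''+f(g)=0$, $g(0)=\beta$ and $0\le g\le\beta$. Therefore
$$g'^2=g'(0)^2+2\big(F(\beta)-F(g)\big)\ge g'(0)^2.$$
As $g$ is bounded, $g'(0)=0$ and $g\equiv\beta$. Now \eqref{stab} would give $z=\beta\notin Z$. Thus (i) fails.

\emph{Case 2: \eqref{S} fails, but Case 1 does not occur.} A maximum point of $F$ in $(\mu,M]$ would fall under Case 1. So would an interval of zeros in $[0,\mu]$, if $f\ge0$ on $[0,\mu]$. Hence $f(s_0)<0$ for some $s_0\in(0,\mu)$. Let $z$ be the smallest maximum point of $F$ in $[0,s_0]$. Then $z\in Z$ and $F(s_0)<F(z)<F(\mu)$. Let $\beta\in(s_0,\mu)$ be the first point after $s_0$ where $F=F(z)$. As Case 1 is excluded, $F<F(z)$ on $(z,\beta)$ and $f(\beta)>0$.

The solution of $\phi''+f(\phi)=0$, $\phi(0)=\beta$, $\phi'(0)=0$ is therefore homoclinic to $z$. Apply Theorem~\ref{thrad} in dimension $2$ to $U=\phi(x_1)$, with $\gamma\le\mu$ the first zero of $f$ above $\beta$. The resulting ground state must have limit $z$. Theorem~\ref{thglue}(a) gives a solution depending on $(x_1,x_N)$ which does not stabilize, and it serves in every dimension.

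\emph{Case 3: \eqref{S} holds, and there is a nonconstant entire solution $0\le U\le\mu$.} Since $f\ge0$ on $[0,\mu]$, $U$ is superharmonic, whence $N\ge3$. Let $z_0=\inf U$ and $A=\sup U$. A limit of translates along a minimizing sequence shows that $f(z_0)\le0$, so $f(z_0)=0$. If $f(A)=0$, translates along a maximizing sequence converge to $A\in Z$ by the strong maximum principle, and Lemma~\ref{slide} gives $U\equiv A$. Thus $f(A)>0$.

Theorem~\ref{thrad} now applies with some $\gamma\le\mu$. It gives a tight ground state with values in $[0,\mu]$, whose limit belongs to $Z$ by \eqref{S}. Hence (iii) fails, and (i) fails by Theorem~\ref{thglue}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Assume \eqref{S}, and let $w$ be a ground state with values in $[0,\mu]$ and limit $z$. It is superharmonic, so $N\ge3$. The function $m=r^{N-1}|w'|$ is nondecreasing, hence $w-z\ge mr^{2-N}/(N-2)$. With $\theta=\frac{2N-2}{N-2}>2$, the identity $mm'=r^{2N-2}f(w)|w'|$ gives
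$$f(w)\,(w-z)^{-\theta}\,|w'|\le C\,m^{1-\theta}m'.$$
The right side is integrable on $(1,+\infty)$, so \eqref{int} fails.

(b) Given $u$, choose $M'>\sup u$ with $f(M')>0$. Replace $f$ on $[M',M'+1]$ by the affine function joining $f(M')$ to $0$, and apply (a) with $M=M'+1$.

(c) Apply (a) with arbitrary $M>\mu$.

(d) For $M\ge1$, \eqref{S} holds with $\mu=1$. By (a) we may assume $N\ge3$. If $p\le\frac{N+2}{N-2}$, then $s^{-\frac{N+2}{N-2}}f^+(s)$ is nonincreasing on $(0,+\infty)$ and is not constant near $0$. Under these conditions, positive solutions of $\Delta U+f^+(U)=0$ in $\R^N$ are constant \cite[Theorem 1.1]{LZ}. Hence (iii) holds.

If $p>\frac{N+2}{N-2}$, let $w$ be a radial solution with $w(0)>0$ small. As long as $w>0$, we have $w'<0$ and
$$\Big(r^N\big(\tfrac12w'^2+F(w)\big)+\tfrac{N-2}2r^{N-1}ww'\Big)'=r^{N-1}\Big(NF(w)-\tfrac{N-2}2wf(w)\Big)<0 .$$
So $w$ cannot vanish, and it is a ground state.
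\end{proof}

\subsection{Problem \eqref{Hs} in the half-space}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $f$ vanishes near some $s\in(0,M)$, then $s+\eps\arctan\frac{x_N}{1+x_1}$ violates (i) for small $\eps>0$. If $f(s_1)<0<f(s_2)$ with $0\le s_1<s_2\le M$, choose a regular value of $F$ strictly between $\min_{[s_1,s_2]}F$ and $\min(F(s_1),F(s_2))$. This energy level carries a nonconstant periodic solution $\phi(x_1)$ with values in $(s_1,s_2)$, which also violates (i). Thus (i) implies the monotonicity properties of $F$ in (ii), and we assume them from now on.

Let $0\le U\le M$ be a nonconstant entire solution. If $A=\sup U>\mu$, a limit of translates along a maximizing sequence gives $f(A)\ge0$. Then $f(A)=0$, the limit is the constant $A$, and $U\ge\mu$ by Lemma~\ref{slide}. So either $U\le\mu$ or $U\ge\mu$. Replacing $U$ by $M-U$ and $f(s)$ by $-f(M-s)$ if necessary, we are in Case 3 above. Theorems~\ref{thrad} and~\ref{thglue}(b) show that both (i) and (ii) fail.

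If there is no such $U$, then (ii) holds. So does (i), by Step 2 of the proof of Theorem~\ref{th1}, applied to the sets $\{x_1>R\}$ and to the zeros of $f$ in $[0,M]$.
\end{proof}

\section{Tight ground states in the whole space $\R^N$}\label{sec3}

We combine shooting, as in \cite{BLP}, with a comparison between the gradient of an entire solution and that of a model solution. Comparisons of this kind go back to Modica \cite{Mo} and Kr\"oger \cite{K}. We use Modica's estimate in the following form, valid for locally Lipschitz $f$ \cite{FV}: a bounded entire solution $W$ satisfies
\begin{equation}\label{modica}
\tfrac12|\nabla W|^2+F(W)\le\max_{[\inf W,\,\sup W]}F .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thrad}]
For $a\in[A,\gamma)$, let $w_a$ be the radial solution with $w_a(0)=a$. Its energy $E_a=\frac12w_a'^2+F(w_a)$ satisfies $E_a'=-\frac{N-1}rw_a'^2$. Let $\mathcal C$ be the set of those $a$ for which, for some $R_a>0$,
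$$w_a'<0\text{ on }(0,R_a],\qquad w_a(R_a)=z_0.$$
Since $w_a''(0)=-f(a)/N<0$, the set $\mathcal C$ is relatively open in $[A,\gamma)$. For $a\in\mathcal C$, define $\psi_a$ on $[z_0,a]$ by $\psi_a(w_a)=-w_a'$.

\emph{Step 1: the start of the shooting.} We claim that
\begin{equation}\label{start}
a\in\mathcal C\text{ for $a$ close to }\gamma,\qquad E_a(R_a)\to F(\gamma)\text{ as }a\to\gamma .
\end{equation}
For fixed $r_1$, we have $E_a(r_1)\to F(\gamma)$ as $a\to\gamma$. As long as $w_a$ decreases and stays above $z_0$, $|w_a'|$ is bounded independently of $a$ and $\int|w_a'|\le\gamma-z_0$. The energy lost after $r_1$ is then at most $C/r_1$. So in this range $E_a$ is as close to $F(\gamma)>F(A)$ as we wish, and $|w_a'|$ is bounded away from $0$ while $w_a\in[z_0,A]$. While $w_a\ge A$, the positivity of $f$ prevents $w_a'$ from vanishing and $w_a$ from converging. This proves \eqref{start}.

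Let $(a^*,\gamma)$ be the largest interval of this form contained in $\mathcal C$. Let $\mathcal K$ be the set of entire solutions with values in $[z_0,a^*]$. It contains $U$, is invariant under translations, and is compact in $C^2_{loc}$.

\emph{Step 2: a gradient bound.} We claim that
\begin{equation}\label{grad}
|\nabla W|<\psi_a(W)\qquad\text{for all }W\in\mathcal K\text{ and }a\in(a^*,\gamma).
\end{equation}
The function $a\mapsto\max_{W\in\mathcal K}\big(|\nabla W(0)|-\psi_a(W(0))\big)$ is continuous. It is negative near $\gamma$, by \eqref{modica}, \eqref{start} and $F(a^*)<F(\gamma)$. Suppose that it vanishes at some $a$. Then some $W\in\mathcal K$ satisfies $|\nabla W|\le\psi_a(W)$ in $\R^N$, with equality at $0$.

The function $\rho=w_a^{-1}(W)$ takes its values in a compact subset of $(0,R_a]$, on which $b=w_a''/w_a'$ is Lipschitz. It belongs to $W^{3,p}_{loc}$ for all $p<\infty$. With $P=|\nabla\rho|^2-1\le0$, the equation becomes
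$$\Delta\rho=\frac{N-1}\rho-b(\rho)P.$$
Near a zero of $P$, set $\nu=\nabla\rho/|\nabla\rho|$. Then $|\rho_{\nu\nu}|\le C|\nabla P|$, so
$$|D^2\rho|^2\ge\frac{(\Delta\rho-\rho_{\nu\nu})^2}{N-1}\ge\frac{N-1}{\rho^2}-C(|P|+|\nabla P|).$$
Also, almost everywhere,
$$\nabla\rho\cdot\nabla\Delta\rho\ge-\frac{N-1}{\rho^2}-C(|P|+|\nabla P|).$$
The sum of the two left sides is $\frac12\Delta P$, hence $\Delta P\ge-C(|P|+|\nabla P|)$. By the strong maximum principle, the closed set $\{P=0\}$ is open. Thus $|\nabla\rho|\equiv1$ in $\R^N$, which is impossible since $\rho$ is bounded. This proves \eqref{grad}.

\emph{Step 3: $w=w_{a^*}$ is a ground state.} Suppose first that $a^*\in\mathcal C$. Then $a^*=A$, because $\mathcal C$ is relatively open. Take a limit $W$ of translates of $U$ with $W(0)=A$. By \eqref{grad}, $w_a^{-1}(W(x))\le w_a^{-1}(A)+|x|$. Letting $a\to A$, we get $W\ge w_A$ in $B(0,R_A)$, with equality at $0$. Hence $W=w_A$ in this ball. As $w_A'(R_A)<0$, this contradicts $W\ge z_0$. Therefore $a^*\notin\mathcal C$.

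Inside an interval of $(0,+\infty)$ on which $w$ is nonincreasing, $w'$ cannot vanish. Indeed, at such a point $w''=0$, so $f(w)=0$ and $w$ would be constant. For the same reason $w$ cannot reach $z_0$ with zero slope. Hence, if $R_a$ stayed bounded along a sequence $a\downarrow a^*$, we would have $a^*\in\mathcal C$. So $R_a\to+\infty$, $w'<0$ on $(0,+\infty)$, and $w$ decreases to a zero $z\in[z_0,A)$ of $f$. Since $E_a\ge F(z_0)$ on $[0,R_a]$, we also have $F(z)\ge F(z_0)$.

\emph{Step 4: $w$ is tight.} For $a>a^*$ close to $a^*$, put
$$q(r)=w_a^{-1}(w(r)),\qquad y=|w'(r)|,\qquad\tilde y=|w_a'(q(r))|.$$
Then $0<q(0)\le1$ and $q\le R_a$. By \eqref{grad} with $W=w$, we have $0\le q'=y/\tilde y<1$. Hence $q-r$ is decreasing and has exactly one zero $r_a$. Moreover $w_a>w$ on $[0,r_a)$ and $w_a<w$ on $(r_a,R_a]$. If $r_a$ stays bounded along a sequence $a_n\downarrow a^*$, then \eqref{tight} holds with $w_n=w_{a_n}$ and $\ell_n$ slightly larger than $w_n^{-1}(z)$.

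Assume instead that $r_a\to+\infty$ as $a\downarrow a^*$. In $B(0,r_a)$, the function $w_a-w$ is a positive solution of a linear equation $\Delta v+c_av=0$ with $|c_a|\le\Lambda$. Since $w'<0$, $f$ is differentiable at $w(x)$ for almost every $x$, and $c_a\to f'(w)$ almost everywhere. It follows that $\int|\nabla\xi|^2\ge\int f'(w)\xi^2$ for all compactly supported Lipschitz functions $\xi$. As in \cite{CC}, the choice $\xi=w'\eta$ with $\eta$ radial gives
$$(N-1)\int_0^\infty y^2\eta^2r^{N-3}dr\le\int_0^\infty y^2\eta'^2r^{N-1}dr.$$
Let $I(R)=\int_0^Ry^2r^{N-3}dr$. Taking $\eta=\min(1,(2-r/R)^+)$, we obtain
\begin{equation}\label{doubling}
(N-1)I(R)\le4\big(I(2R)-I(R)\big).
\end{equation}

Now consider $D=E_a(q)-E_{a^*}=\frac12(\tilde y^2-y^2)>0$. We have $D'=-(N-1)y(\tilde y/q-y/r)$ and $q'D\le y(\tilde y-y)$. Therefore
\begin{equation}\label{force}
(q^{N-1}D)'\le(N-1)\,q^{N-2}y^2\,\frac{q-r}r .
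\end{equation}
As $q$ is bounded, there is $R>r_a$ with $q(R)=R/2$. On $[0,R]$ we have $q\le r+1$. On $[R,2R]$ we have $q\ge r/4$ and $r-q\ge R/2$. We integrate \eqref{force} over $[0,2R]$, using that $D(0)$ is bounded and $I(R)\ge I(1)>0$. This gives
$$0\le C\,I(R)-c\,R\,\big(I(2R)-I(R)\big),$$
with $c,C>0$ independent of $a$. Since $R\to+\infty$, this contradicts \eqref{doubling}.
\end{proof}

\begin{rem}\label{rem}
Suppose that $f(s)/s^p\to\lambda\in(0,+\infty)$ as $s\to+\infty$, with $p>0$ and $(N-2)p<N+2$. If $f>0$ on $[A,+\infty)$, then \eqref{start} holds with $\gamma=F(\gamma)=+\infty$. Indeed, $a^{-1}w_a(a^{(1-p)/2}r)$ converges to the radial solution of $\Delta W+\lambda W^p=0$, $W(0)=1$, which reaches $0$ with negative slope. Steps 2--4 are unchanged, and Theorem~\ref{thglue} does not require $f(M)\le0$. The proof of Theorem~\ref{th1} then shows the following. All bounded nonnegative solutions of \eqref{Q} stabilize if and only if $F$ is strictly increasing on $[0,+\infty)$ and there is no nonnegative ground state.
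\end{rem}

\section{Solutions with infinitely many bumps}\label{sec4}

This section contains the proof of Theorem~\ref{thglue}. We enlarge the domain by balls centered at the points $P_j$, which protrude into $\{x_1<0\}$. Away from the cores of the bumps, the solution is trapped between a subsolution and a supersolution. In each core it is held in place by a source supported in $\{x_1<0\}$, which is not seen in the original domain. In case (a) we increase $r_0$ so that $w(r_0)<\beta$.

We need two lemmas, whose proofs are given afterwards. The first is a form of the Runge approximation property, obtained by the duality argument of Lax \cite{La}.

\begin{lem}\label{control}
Let $c\in L^\infty(\R^N)$ with $|c|\le\Lambda$, let $B=B(0,r)$, and let $\omega$ be an open ball with $\overline\omega\subset B$. There is $d\in(0,1)$ such that $B'=B(0,r+d)$ has the following properties.
\begin{itemize}
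\item[\rm(1)] The first Dirichlet eigenvalue of $-\Delta$ in $B'\setminus\overline B$ exceeds $\Lambda$, and $\Delta+c$ with Dirichlet conditions in $B'$ has an inverse $\mathcal G$.
\item[\rm(2)] For each $\theta>0$ there is a bounded linear map $\mathcal S:C(\partial B')\times\R\to C(\overline{B'})$ such that $(\Delta+c)\mathcal S$ takes its values in a finite-dimensional subspace of $C_c^\infty(\omega)$, and
$$\mathcal S(g,\tau)=g\ \text{ on }\partial B',\qquad|\mathcal S(g,\tau)-\tau|\le\theta(\|g\|_\infty+|\tau|)\ \text{ on }\partial B.$$
\end{itemize}
\end{lem}

\begin{lem}\label{super}
Under the assumptions of Theorem~\ref{thglue}, let numbers $r_0<r_j<R_j$, $\eps_j>0$ and $T_j^0$ be given for $j\ge1$. There are $T_j\ge T_j^0$ such that the balls $\overline{B(P_j,R_j)}$ are disjoint, and a continuous function $\overline u$ on
$$\Big(\{x_1\ge0\}\cup\bigcup_j\overline{B(P_j,R_j)}\Big)\setminus\bigcup_jB(P_j,r_j)$$
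with the following properties. It satisfies $z\le\overline u\le w(0)$, it is a supersolution in the sense of distributions in the interior of this set, and
$$|\overline u(x)-w(|x-P_j|)|\le\eps_j\quad\text{for }r_j\le|x-P_j|\le R_j .$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thglue}]
We treat \eqref{Q}. For \eqref{Hs}, replace $\Omega$ by $\Omega'$ and $V_z$ by the constant $z$.

\emph{Step 1: one core.} Since $w'<0$, the function $c=f'(w)$ is defined almost everywhere. Put $\mathcal N(v)=f(w+v)-f(w)-cv$ and fix $p>N$. By dominated convergence, on every ball,
\begin{equation}\label{small}
\|\mathcal N(v)\|_{L^p}=o(\|v\|_\infty)\quad\text{as }\|v\|_\infty\to0 .
\end{equation}
Fix $j\ge1$. Let $r_j=r_0+j+1$ and $B_j=B(0,r_j)$, and let $\omega_j$ be a ball with closure in $B_j\cap\{x_1<-j\}$. Take $B_j'$ and $\mathcal G_j$ from Lemma~\ref{control}.

With $w_n$ as in \eqref{tight}, let $t=(w-w_n)(r_j)$. This number is positive and tends to $0$ as $n\to\infty$. By Harnack's inequality, there is $C_j\ge1$ such that $w-w_n\le C_jt$ on $\partial B_j'$ for all large $n$. Take $\mathcal S_j$ from Lemma~\ref{control} with $\theta=1/(8(C_j+1))$, and put $K_j=(C_j+1)\|\mathcal S_j\|+1$.

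Using \eqref{small}, we now fix $n=n_j$, and thus $t=t_j$, so that $R_j:=\ell_{n_j}>r_j+2$ and
\begin{itemize}
\item $\|\mathcal G_j\mathcal N(v)\|_\infty\le t_j/8$ whenever $|v|\le K_jt_j$ in $B_j'$;
\item $K_jt_j\le1/j$, and $0\le w\pm K_jt_j\le M$ in $B_j'$.
\end{itemize}
Let $\eps_j=\frac14\min_{[r_j,R_j]}(w-w_{n_j})\in(0,t_j/4]$. Choose $T_j^0>R_j$ with $V_z(T^0_j-R_j)>w_{n_j}(R_j)$, which is possible because $w_{n_j}(R_j)<z$.

\emph{Step 2: barriers.} Take $T_j$ and $\overline u$ from Lemma~\ref{super}. From now on, all the objects of Step 1 are translated to $P_j$, and $W_j=w(|\cdot-P_j|)$. Set
$$\widetilde\Omega=\Omega\cup\bigcup_jB(P_j,R_j),\qquad O=\widetilde\Omega\setminus\bigcup_j\overline{B_j}.$$
On $\overline O$, define $\underline u=\max(w_{n_j},V_z(x_N))$ in each $B(P_j,R_j)$, and $\underline u=V_z(x_N)$ elsewhere. The two expressions agree near $\partial B(P_j,R_j)$, so $\underline u$ is a continuous subsolution. It vanishes on $\{x_N=0\}$. By the choice of $\eps_j$, we have $0\le\underline u\le\overline u$, as well as
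\begin{equation}\label{bar}
\begin{aligned}
&W_j-C_jt_j\le\underline u\le\overline u\le W_j+t_j/4&&\text{on }\partial B_j',\\
&\underline u=W_j-t_j,\qquad\overline u\ge W_j-t_j/4&&\text{on }\partial B_j.
\end{aligned}
\end{equation}
For the equality on $\partial B_j$, we have taken $n_j$ so large that $w_{n_j}(r_j)>z$.

\emph{Step 3: a fixed point.} Let $\mathcal X$ be the set of all $(u,(v_j))$ with $\underline u\le u\le\overline u$ and $|v_j|\le K_jt_j$. It is a closed convex subset of the Fr\'echet space $C_{loc}(\overline O)\times\prod_jL^p(B_j')$. Given an element of $\mathcal X$, put
$$\hat v_j=\mathcal S_j\big((u-W_j)|_{\partial B_j'},\,-t_j/2\big)-\mathcal G_j\mathcal N(v_j).$$
Step 1 and \eqref{bar} give $|\hat v_j|\le K_jt_j$ in $B_j'$ and $|\hat v_j+t_j/2|\le t_j/4$ on $\partial B_j$. In particular, $\underline u\le W_j+\hat v_j\le\overline u$ on $\partial B_j$.

The set $O$ satisfies the exterior cone condition. So there is a unique bounded solution $\hat u\in C(\overline O)$ of
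$$(-\Delta+\Lambda)\hat u=f(u)+\Lambda u\ \text{ in }O,\qquad\hat u=\underline u\ \text{ on }\partial\widetilde\Omega,\qquad\hat u=W_j+\hat v_j\ \text{ on }\partial B_j .$$
As $f(s)+\Lambda s$ is nondecreasing, the maximum principle yields $\underline u\le\hat u\le\overline u$. We have thus defined a map from $\mathcal X$ to itself.

For each $j$, the functions $\hat v_j$ and $\Delta\hat v_j$ are uniformly bounded. Hence the $\hat v_j$ range over a precompact subset of $L^p(B_j')$, and their traces over a precompact subset of $C(\partial B_j)$. Interior estimates and boundary barriers then show that the functions $\hat u$ are locally equicontinuous on $\overline O$. The map is continuous: this is clear for $\hat v_j$, and for $\hat u$ it follows from compactness and uniqueness. The Schauder--Tychonoff theorem provides a fixed point $(u,(v_j))$.

In the annulus $B_j'\setminus\overline{B_j}$, both $u$ and $W_j+v_j$ solve the semilinear equation, and they agree on its boundary. By Lemma~\ref{control}(1), they agree throughout the annulus. Extend $u$ by $W_j+v_j$ in each $B_j$. The resulting function takes its values in $[0,M]$, is continuous on the closure of $\widetilde\Omega$, and vanishes on $\{x_N=0\}$. It solves the equation outside the sets $\overline{\omega_j}$, which lie in $\{x_1<0\}$. Its restriction to $\Omega$ is therefore a solution of \eqref{Q}, and $|u-W_j|\le1/j$ in $B_j$.
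\end{proof}

\begin{proof}[Proof of Lemma~\ref{control}]
The first assertion in (1) holds for all small $d$. The second fails for at most countably many $d$, since each Dirichlet eigenvalue is strictly monotone in the radius.

We claim that $Y=\{(\mathcal Gh)|_{\partial B}:h\in C_c^\infty(\omega)\}$ is dense in $C(\partial B)$. Let $\nu$ be a measure on $\partial B$ which annihilates $Y$. Let $\varphi\in W_0^{1,s}(B')$, with $1<s<\frac N{N-1}$, solve $(\Delta+c)\varphi=\nu$. By duality $\varphi=0$ in $\omega$, and by unique continuation $\varphi=0$ in $B$. Thus $\varphi$ is a $W_0^{1,s}$ solution of the homogeneous equation in the annulus. By elliptic regularity and (1), it vanishes there too. Hence $\nu=0$, which proves the claim.

Let $\mathcal Hg$ be the solution of $(\Delta+c)v=0$ in $B'$ with boundary value $g$. The map $(g,\tau)\mapsto\tau-(\mathcal Hg)|_{\partial B}$ is compact into $C(\partial B)$. It is therefore within $\theta$, in operator norm, of a finite sum $\sum_il_i(g,\tau)(\mathcal Gh_i)|_{\partial B}$, where the $l_i$ are bounded linear forms and $h_i\in C_c^\infty(\omega)$. Take $\mathcal S(g,\tau)=\mathcal Hg+\sum_il_i(g,\tau)\,\mathcal Gh_i$.
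\end{proof}

\begin{proof}[Proof of Lemma~\ref{super} in case {\rm(a)}]
The supersolution will be constant between the bumps. Let $G=F(z)-F$ and $s_*=w(r_0)$, so that $G>0$ on $(z,s_*]$.

For a regular value $\eta\in(0,G(s_*))$ of $G$, let $\sigma_\eta$ be the largest solution of $G=\eta$ in $(z,s_*)$. Such $\eta$ can be taken arbitrarily small by Sard's theorem. We have $f(\sigma_\eta)<0$, and $\sigma_\eta\downarrow z$ as $\eta\downarrow0$. From any level in $(\sigma_\eta,s_*]$, the solution of $\phi'=-\sqrt{2(G(\phi)-\eta)}$ reaches $\sigma_\eta$ in finite time. Continue it by this constant, and call the result an \emph{$\eta$-descent}. Since $\phi'\le0$ and $\phi''+f(\phi)\le0$, it is a supersolution when viewed as a radial function.

\emph{Step 1: one bump.} For a radial solution $y$ in the plane, put $e=\frac12y'^2-G(y)$ and $J=r^2e$. Then $e'=-y'^2/r$ and $J'=-2rG(y)$. We use the last identity as in the separation argument of Peletier and Serrin \cite{PS}. For $y=w$, the function $J_w$ is decreasing for $r\ge r_0$, and $0<J_w\le r^2w'^2/2$ there. Since $\liminf r|w'|=0$, it follows that $J_w\to0$.

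Let $y$ be the radial solution with $y(r_j)=w(r_j)$ and with $y'(r_j)$ slightly larger than $w'(r_j)$. We take the difference so small that $|y-w|\le\eps_j$, $y>z$ and $e_y>0$ on $[r_j,R_j]$. Let $[r_j,r^*)$ be the maximal interval on which $y>z$ and $e_y>0$. There $y'<0$, so we may use the level $s$ as the variable, both for $y$ and for $w$:
$$\frac{dr}{ds}=-\frac1{\sqrt{2(e+G)}},\qquad\frac{dJ}{ds}=\frac{2rG}{\sqrt{2(e+G)}}.$$
At the initial level, $\delta:=J_w-J_y>0$. Let $s$ decrease. As long as $e_y<e_w$, we have $r_y\ge r_w$, hence $dJ_y/ds\ge dJ_w/ds$ and $J_y\le J_w-\delta$. These inequalities in turn force $e_y<e_w$, so they persist.

Consequently $J_w>\delta$ at every level attained by $y$, and these levels stay away from $z$. Then $|y'|$ is bounded away from $0$, so $r^*<\infty$, $y(r^*)>z$, $e_y(r^*)=0$ and $e_y'(r^*)<0$. For any sufficiently small regular value $\eta$, follow $y$ until $e_y=-\eta$, slightly beyond $r^*$, and continue with an $\eta$-descent. The junction is $C^1$. This gives a radial supersolution $y_{j,\eta}$ on $\{r\ge r_j\}$, equal to $y$ on $[r_j,R_j]$ and to $\sigma_\eta$ for large $r$.

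\emph{Step 2: induction.} Start with a translate of $y_{1,\eta_1}$. Suppose that the first $j$ bumps have been placed. Suppose also that the current supersolution equals $\sigma_{\eta_j}$ outside a disc $B(0,L_j-1)$ which contains the first $j$ balls, with $L_j\ge j$. Choose $\eta_{j+1}<\eta_j$ so small that $y_{j+1,\eta_{j+1}}$ is defined.

On $\{|x|\ge L_j\}$, replace the constant $\sigma_{\eta_j}$ by the $\eta_{j+1}$-descent starting from this level. The radial derivative jumps downward at $|x|=L_j$, so we still have a supersolution. It equals $\sigma_{\eta_{j+1}}$ near infinity. There we insert $y_{j+1,\eta_{j+1}}(|\cdot-P_{j+1}|)$, with $T_{j+1}$ large. On each bounded set the process stops after finitely many steps, and this defines $\overline u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{super} in case {\rm(b)}]
Let $k=N-2$. For a positive function $h$, set
$$Q[h]=|\nabla h^{-1/k}|=\frac{|\nabla h|}{k\,h^{1+1/k}}.$$
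If $h$ is harmonic, then $\rho=h^{-1/k}$ satisfies $\rho\Delta\rho=(N-1)|\nabla\rho|^2$, and therefore
$$\Delta\big(w(\rho)\big)=-Q[h]^2f(w(\rho)).$$
Since $f\ge0$ on the range of $w$, the function $w(h^{-1/k})$ is a supersolution wherever $Q[h]\ge1$.

Let $\mathcal D$ be the union of $\{x_1\ge0\}$ and finitely many disjoint closed balls centered in $\{x_1>0\}$. Call a finite sum $h=\sum m_i|x-a_i|^{-k}$ \emph{admissible} on $\mathcal D$ if
\begin{itemize}
\item its poles in $\mathcal D$ are the centers of the balls, with coefficients in $(0,1)$;
\item $h>0$ and $Q[h]>1$ at all other points of $\mathcal D$;
\item its mass $m=\sum m_i$ belongs to $(0,1)$.
\end{itemize}
At a pole in $\mathcal D$, $Q[h]$ extends continuously by $m_i^{-1/k}>1$. On a compact subset of $\mathcal D$, the inequalities $h>0$ and $Q[h]>1$ are thus preserved under perturbations which are small in $C^1$. We use two operations.

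\emph{Lowering the mass.} Let $h$ be admissible with mass $m$, and let $m^{1+1/k}<m'<m$. Put
$$\tilde h=h-(m-m')|x+Te_1|^{-k}.$$
In $\{x_1\ge0\}$ we have $|x+Te_1|\ge|x|$. Hence, as $|x|\to\infty$ and uniformly in $T>0$,
$$m'-o(1)\le|x|^k\,\tilde h\le m+o(1),\qquad|x|^{k+1}|\nabla\tilde h|\ge km'-o(1).$$
So $\tilde h>0$ and $Q[\tilde h]>1$ outside a compact set independent of $T$. Therefore $\tilde h$ is admissible for large $T$, with mass $m'$. Finitely many such steps lead to any prescribed mass in $(0,m)$.

\emph{Merging.} Let
$$H_T=|x|^{-k}+|x-Te_N|^{-k}+|x+Te_1|^{-k}.$$
In $\{x_1\ge0\}$ we have $\partial_1H_T<0$ away from the poles. Also, $Q[H_T]$ tends to $1$ at the poles and to $3^{-1/k}$ at infinity. Thus $\kappa=\inf_{\{x_1\ge0\}}Q[H_T]$ belongs to $(0,3^{-1/k}]$. By scaling, it does not depend on $T$.

Let $h_1$ and $h_2$ be admissible on $\mathcal D_1$ and $\mathcal D_2$, with the same mass $m<\kappa^k$. Put
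$$h=h_1(x)+h_2(x-Te_N)+m|x+Te_1|^{-k}\quad\text{on }\mathcal D_1\cup(\mathcal D_2+Te_N).$$
For large $R$, outside $B(0,R)\cup B(Te_N,R)$, we have
$$|h-mH_T|\le\frac CRH_T,\qquad|\nabla h-m\nabla H_T|\le\frac CRH_T^{1+1/k},$$
with $C$ independent of $R$ and $T$. Since $Q[mH_T]\ge\kappa m^{-1/k}>1$, we can fix $R$ so that $h>0$ and $Q[h]>1$ there. In the two balls, $h$ differs from $h_1$, respectively from $h_2(\cdot-Te_N)$, by a term which tends to $0$ in $C^1$ as $T\to+\infty$. So $h$ is admissible for large $T$, with mass $3m<1$.

\emph{Induction.} For the $j$-th bump, start from $m|x-je_1|^{-k}$ on $\{x_1\ge0\}\cup\overline{B(je_1,R_j)}$. Choose $m<1$ so close to $1$ that $|w(m^{-1/k}r)-w(r)|\le\eps_j/2$ for $r\le R_j$. For $j=1$, translate this function by $T_1^0e_N$ and call it $h^{(1)}$. For $j\ge2$, lower its mass and that of $h^{(j-1)}$ to a common value below $\kappa^k$. Then merge the two functions with $T=T_j$ large, and call the result $h^{(j)}$.

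By taking the parameters $T$ large, we change $w(h^{-1/k})$ as little as we wish on any given compact part of the old domain, and on the new ball. We make these changes summable on an exhaustion by compact sets, with total at most $\eps_j/2$ on $\overline{B(P_j,R_j)}$. The supersolutions $w((h^{(j)})^{-1/k})$ then converge locally uniformly to the required function $\overline u$.
\end{proof}

\end{document}
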